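\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ton}{\theta_s^{on}}
\newcommand{\tout}{\theta_s^{out}}
\newcommand{\Db}{D^b(\cO_0)}
\newcommand{\Kb}{K^b(\cP)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\erem}{\hfill$\blacksquare$}

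\begin{document}
\title{On the singular braid relations in category $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Mazorchuk and Stroppel, derived shuffling functors, their
inverses and translations through walls define a weak action of the singular
braid monoid on the bounded derived category of the principal block of
category $\cO$. We give a short proof, valid for every semisimple Lie algebra.
We show that a bounded complex of projective functors is homotopy equivalent to
a given projective functor as soon as the two agree on the dominant Verma module.
All defining relations, including invertibility and the ordinary braid
relations, then follow from the short exact sequence which describes the
translation of a Verma module through a wall.
\end{abstract}

\section*{Introduction}

The shuffling functors of Carlin and Irving (\cite{Ca,Ir}) give an action of
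the braid group on the derived category of the principal block $\cO_0$. For
$\mathfrak{sl}_n$, Mazorchuk and Stroppel extended it in \cite[Theorem~1]{MS2}
to the singular braid monoid of Baez and Birman (\cite{Ba,Bi}), letting a
singular crossing act by translation through a wall. This theorem is the subject
of the present note. The earlier treatments are as follows.
\begin{itemize}
\item In \cite{MS2}, invertibility and the braid relations are quoted from
\cite{MS1}. The mixed relations, which involve both kinds of crossings, are
transported by Soergel's functor to bimodules over the coinvariant algebra and
treated by calculations with explicit bases.
\item Coulembier and Mazorchuk point out that this covers only a special case.
They give a complete proof of the mixed relations in \cite[Theorem~5.1]{CM},
along a route through graded functors which was sketched in \cite{MS2}.
\item Jonsson, Mazorchuk, Persson Westin, Srivastava, Stroi\'nski and Zhu treat
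all Weyl groups in \cite[Section~7]{JM}. They give a general proof of the braid
relations and, separately, a short proof of the mixed relations. This is the
closest earlier work.
\end{itemize}

We have two aims:
\begin{itemize}
\item to show that relations of this kind can be tested on a single module,
the dominant Verma module (Theorem~\ref{test});
\item to deduce every relation of the monoid from this test
(Theorem~\ref{action}).
\end{itemize}
What makes the argument short is that the test asks only for an abstract
isomorphism of two objects. No natural transformation between the two sides of
a relation has to be written down, and no product of translation functors has to
be decomposed. We use no gradings, no coinvariant algebra, no Soergel functor and
no Kazhdan--Lusztig theory, and we quote no result about shuffling functors. The
whole input consists of the three textbook facts at the start of
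Section~\ref{prelim}.

Section~\ref{results} contains the statements and the origin of the ideas we use.
The proofs occupy Sections~\ref{prelim}--\ref{proofaction}.

\section{The results}\label{results}

\subsection{Notation and conventions}

Let $\g$ be a finite-dimensional complex semisimple Lie algebra with a chosen
triangular decomposition. We write $W$ for its Weyl group, $S$ for the set of
simple reflections, $l$ for the length function and $<$ for the Bruhat order.
The Verma modules in the principal block $\cO_0$ of category $\cO$ are the modules
$\Delta(x)$ of highest weight $x\cdot 0$, where $x\in W$. We abbreviate
$\Delta=\Delta(e)$. The usual duality on $\cO$ is denoted by $\rd$.

For $s\in S$, let $\ton$ and $\tout$ be the translations onto and out of the
$s$-wall, and put $\theta_s=\tout\ton$. The two translations are biadjoint. Choose
a unit $\eta:\ID\to\theta_s$ and a counit $\varepsilon:\theta_s\to\ID$. The
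\emph{shuffling} and \emph{coshuffling} functors are
$\CC_s=\operatorname{coker}\eta$ and $\KK_s=\ker\varepsilon$. Their derived
functors on $\Db$ are $\cL\CC_s$ and $\cR\KK_s$.

A \emph{projective functor} is a direct summand of an endofunctor of $\cO_0$ of the
form $M\mapsto\operatorname{pr}(E\otimes M)$, where $E$ is a finite-dimensional
$\g$-module and $\operatorname{pr}$ is the projection onto $\cO_0$. Projective
functors are exact and preserve projective modules. With natural transformations
as morphisms they form a category $\cP$, which contains $\ID$ and all $\theta_s$
and is closed under finite direct sums, direct summands and composition.

Let $\Kb$ be the homotopy category of bounded complexes over $\cP$. We write
$\simeq$ for homotopy equivalence, and regard a single functor as a complex in
degree zero. Complexes of functors are composed, and applied to complexes of
modules, by forming total complexes. Since its terms are exact, each $X\in\Kb$
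induces a $\mC$-linear triangulated endofunctor of $\Db$. This is compatible with
composition, and homotopy equivalent complexes induce isomorphic functors. We call
$A\in\Kb$ \emph{invertible} if $AB\simeq\ID\simeq BA$ for some $B\in\Kb$.

\subsection{The action of the singular braid monoid}

For distinct $s,t\in S$ let $m=m_{st}$ be the order of $st$. Put $r=s$ if $m$ is
even and $r=t$ if $m$ is odd. The \emph{singular braid monoid} of $W$, also called
its singular Artin monoid (see \cite{Co}), has generators $\sigma_s$,
$\sigma_s^{-1}$, $\tau_s$ for $s\in S$, and relations
\begin{align}
\sigma_s\sigma_s^{-1}&=\sigma_s^{-1}\sigma_s=1,\label{R1}\\
\underbrace{\sigma_s\sigma_t\sigma_s\cdots}_{m}&=
\underbrace{\sigma_t\sigma_s\sigma_t\cdots}_{m}\,,\label{R2}\\
\tau_s\,\underbrace{\sigma_t\sigma_s\cdots}_{m-1}&=
\underbrace{\sigma_t\sigma_s\cdots}_{m-1}\,\tau_r,\label{R3}\\
\tau_s\sigma_s&=\sigma_s\tau_s,\label{R4}\\
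\tau_s\tau_t&=\tau_t\tau_s\qquad\text{if } m=2.\label{R5}
\end{align}
For $\g=\mathfrak{sl}_n$ this is the Baez--Birman monoid on $n$ strands. In that
case \eqref{R3} reads $\tau_i\sigma_j=\sigma_j\tau_i$ for $|i-j|>1$, and
$\tau_i\sigma_j\sigma_i=\sigma_j\sigma_i\tau_j$ for $|i-j|=1$.

\begin{theorem}\label{action}
The assignment
\[
\sigma_s\mapsto\cL\CC_s,\qquad \sigma_s^{-1}\mapsto\cR\KK_s,\qquad
\tau_s\mapsto\theta_s
\]
defines a weak action of the singular braid monoid of $W$ on $\Db$. That is,
these functors satisfy \eqref{R1}--\eqref{R5} up to isomorphism.
\end{theorem}

The case $\g=\mathfrak{sl}_n$ is \cite[Theorem~1]{MS2}, and the extension to all
types is due to \cite{JM}. We shall see that the relations hold already in $\Kb$.

\subsection{Evaluation at the dominant Verma module}

\begin{theorem}\label{test}
Let $X,A\in\Kb$ with $A$ invertible, and let $F$ be a projective functor. If
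$X\Delta\cong AF\Delta$ in $\Db$, then $X\simeq AF$.
\end{theorem}

\begin{remark}
One cannot replace $AF$ by an arbitrary complex. For $\g=\mathfrak{sl}_2$, the
Casimir element gives a morphism $z:\ID\to\ID$ which vanishes on $\Delta$ but not on
$\theta_s\Delta$ (see \cite[3.12]{Hu}). The cones of $z$ and of $0$ therefore agree
on $\Delta$ without being homotopy equivalent.
\erem
\end{remark}

\begin{remark}
If $A=\ID$ and $X$ is a single functor, Theorem~\ref{test} is part of the
Bernstein--Gelfand classification \cite{BG}. We pass from there to complexes by
cancelling contractible summands. This is the standard device behind minimal
complexes (see e.g.\ \cite[Section~6]{EW}), and lifting arguments of the same kind
are used for free-monodromic sheaves in \cite{BY}.

The use of complexes of translation functors goes back to Rickard \cite{Ri}, who
proved their invertibility in the setting of algebraic groups. Rouquier proved the
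braid relations for the corresponding complexes of Soergel bimodules by an
explicit dihedral calculation (\cite[Section~3]{Ro}). Conjugation by these
complexes is studied in \cite{EH}. Derived shuffling functors are described by
linear complexes of graded projective functors in \cite[Subsection~8.3]{CMZ}.

Our contribution is the deduction of all five relations from one ungraded test.
Our account of \cite{JM} rests on the summary in its Subsection~1.5, and we claim no
priority for individual steps which may also occur in its Section~7.
\erem
\end{remark}

\section{Preliminaries on the functors}\label{prelim}

We use the following classical facts.

\begin{itemize}
\item[(A)] (\cite[1.11, 3.8, 3.10, 4.2, 4.3, 6.9]{Hu}) Objects of $\cO_0$ have finite
length, and $\cO_0$ has enough projectives and finite global dimension. The module
$\Delta$ is projective. Projective modules have Verma flags and are determined up to
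isomorphism by their characters. Non-zero maps between Verma modules are injective.
Every $\Delta(x)$ embeds into $\Delta$, so every simple object of $\cO_0$ is a
subquotient of $\Delta$.

\item[(B)] (\cite[7.1, 7.2, 7.6, 7.14]{Hu}) The functors $\ton$ and $\tout$ are exact
and biadjoint, and they commute with $\rd$. If $x<xs$, then $\ton\Delta(x)$ and
$\ton\Delta(xs)$ are isomorphic to the same Verma module. In particular
$\theta_s\Delta(x)\cong\theta_s\Delta(xs)$. Moreover, there is a non-split exact
sequence
\begin{equation}\label{ses}
0\to\Delta(x)\to\theta_s\Delta(x)\to\Delta(xs)\to 0 .
\end{equation}

\item[(C)] (\cite[3.5]{BG}; see also \cite[Chapter~10]{Hu}) For $F,G\in\cP$, every
homomorphism $F\Delta\to G\Delta$ equals $\varphi_\Delta$ for some natural
transformation $\varphi:F\to G$.
\end{itemize}

\begin{remark}
We recall why (C) holds. Let $H$ be the space of $\operatorname{ad}\g$-finite linear
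endomorphisms of $\Delta$. The action map $U(\g)\to H$ is surjective
(\cite[6.9]{Ja}). For finite-dimensional $E$ and $E'$, a homomorphism
$E\otimes\Delta\to E'\otimes\Delta$ is a $\g$-invariant element of
$\Hom_\mC(E,E')\otimes H$. By complete reducibility it lifts to an invariant element
of $\Hom_\mC(E,E')\otimes U(\g)$. The latter defines homomorphisms
$E\otimes M\to E'\otimes M$ which are natural in $M$. Passing to direct summands
gives (C).
\erem
\end{remark}

Consider the complexes
\[
\bC_s=\bigl(\ID\xrightarrow{\ \eta\ }\theta_s\bigr),\qquad
\bK_s=\bigl(\theta_s\xrightarrow{\ \varepsilon\ }\ID\bigr),
\]
both with $\theta_s$ in degree zero. Two choices of an adjunction differ by an
automorphism of $\tout$, so they give isomorphic complexes.

\begin{lemma}\label{basic}
Let $s\in S$.
\begin{enumerate}
\item If $x<xs$, then $\bC_s\Delta(x)\cong\Delta(xs)$ and
$\bK_s\Delta(xs)\cong\Delta(x)$ in $\Db$.
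\item There is an isomorphism of complexes $\rd\,\bC_s\,\rd\cong\bK_s$.
\item The endofunctors of $\Db$ induced by $\bC_s$ and $\bK_s$ are isomorphic to
$\cL\CC_s$ and $\cR\KK_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $y\in W$, the two adjunctions give
\[
\Hom_\g(\Delta(y),\theta_s\Delta(y))\cong\End_\g(\ton\Delta(y))
\cong\Hom_\g(\theta_s\Delta(y),\Delta(y)).
\]
The middle space is $\mC$, and its identity corresponds to $\eta_{\Delta(y)}$ and to
$\varepsilon_{\Delta(y)}$. Hence, up to non-zero scalars and the identification
$\theta_s\Delta(x)\cong\theta_s\Delta(xs)$, the two maps in \eqref{ses} are
$\eta_{\Delta(x)}$ and $\varepsilon_{\Delta(xs)}$. This proves the first statement.

Conjugation by $\rd$ turns an adjunction $(\ton,\tout)$ into an adjunction
$(\tout,\ton)$, and the unit of the former into the counit of the latter. This
proves the second statement.

Each $\eta_{\Delta(y)}$ is a non-zero map from a Verma module to a module with a Verma
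flag, so it is injective by (A). By the Snake Lemma, $\eta$ is injective on all modules
with a Verma flag, in particular on projective modules. Thus the natural map
$\bC_sP\to\CC_sP$ is a quasi-isomorphism for every bounded complex $P$ of projective
modules, and $\bC_s$ induces $\cL\CC_s$. The claim for $\bK_s$ follows by conjugating
with $\rd$.
\end{proof}

\section{Proof of Theorem~\ref{test}}\label{prooftest}

\begin{lemma}\label{split}
Let $\varphi:F\to G$ be a morphism in $\cP$. If $\varphi_\Delta$ has a left
(respectively, right) inverse, then so has $\varphi$.
\end{lemma}

\begin{proof}
By (C), the given one-sided inverse equals $\psi_\Delta$ for some $\psi:G\to F$. Put
$u=\psi\varphi$ (respectively, $u=\varphi\psi$). Then $u$ is an endomorphism of an
exact functor, and $u_\Delta=\id$. By naturality and exactness, $u_L=\id$ for every
subquotient $L$ of $\Delta$, hence by (A) for every simple $L$. The Five Lemma and
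induction on the length show that $u$ is invertible. The required inverse is
$u^{-1}\psi$ (respectively, $\psi u^{-1}$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{test}]
After composing $X$ on the left with an inverse of $A$, we may assume that $A=\ID$.
Choose $a\le 0\le b$ such that $X$ is concentrated in the degrees $a,\dots,b$, and
write $\partial^i:X^i\to X^{i+1}$ for its differentials. We use induction on $b-a$.

If $a=b=0$, an isomorphism $X^0\Delta\to F\Delta$ lifts by (C) to a morphism
$X^0\to F$. This morphism is invertible by Lemma~\ref{split}.

In general, $X\Delta$ and $F\Delta$ are bounded complexes of projective modules which
are isomorphic in $\Db$, so they are homotopy equivalent. As $F\Delta$ is concentrated
in degree zero, there is a homotopy $h$ on $X\Delta$ with
\[
\partial_\Delta h+h\,\partial_\Delta=\id\quad\text{on }X^i\Delta
\text{ for all }i\neq 0.
\]
If $b>0$, the case $i=b$ says that $\partial^{b-1}_\Delta$ has a right inverse. By
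Lemma~\ref{split}, so has $\partial^{b-1}$. Hence $X$ is the direct sum of the
contractible complex $X^b\xrightarrow{\id}X^b$ and a complex $Y$ concentrated in the
degrees $a,\dots,b-1$. If $b=0$ and $a<0$, the case $i=a$ shows in the same way that
$\partial^a$ has a left inverse. Then $X$ is the direct sum of
$X^a\xrightarrow{\id}X^a$ and a complex $Y$ concentrated in the degrees
$a+1,\dots,0$. In both cases the terms of $Y$ lie in $\cP$ and $X\simeq Y$. By
induction, $Y\simeq F$.
\end{proof}

\section{Proof of Theorem~\ref{action}}\label{proofaction}

By Lemma~\ref{basic}(3), it suffices to show that $\bC_s$, $\bK_s$ and $\theta_s$
satisfy \eqref{R1}--\eqref{R5} in $\Kb$. Isomorphisms of objects below are taken in
$\Db$.

\medskip
\emph{The relation \eqref{R1}.} Lemma~\ref{basic}(1) gives
$\bK_s\bC_s\Delta\cong\bK_s\Delta(s)\cong\Delta$. Hence $\bK_s\bC_s\simeq\ID$, by
Theorem~\ref{test} with $A=F=\ID$. Conjugation by $\rd$ respects composition and
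homotopy equivalence, and by Lemma~\ref{basic}(2) it interchanges $\bC_s$ and $\bK_s$.
So $\bC_s\bK_s\simeq\ID$ as well. In particular, every product of the complexes $\bC_s$
is invertible.

\medskip
\emph{The relation \eqref{R2}.} For a reduced expression $w=s_1\cdots s_k$ put
$\bC_w=\bC_{s_k}\cdots\bC_{s_1}$. Repeated use of Lemma~\ref{basic}(1) gives
\begin{equation}\label{verma}
\bC_w\Delta(x)\cong\Delta(xw)\qquad\text{whenever }l(xw)=l(x)+l(w).
\end{equation}
Thus every reduced expression of $w$ yields an invertible complex which sends $\Delta$
to $\Delta(w)$. By Theorem~\ref{test} with $F=\ID$, all these complexes are homotopy
equivalent. For the longest element of $\langle s,t\rangle$ this is \eqref{R2}.

\medskip
\emph{The relation \eqref{R3}.} We prove, for all $w\in W$ and $s,r\in S$, that
\begin{equation}\label{mixed}
ws=rw>w\quad\Longrightarrow\quad\theta_s\bC_w\simeq\bC_w\theta_r .
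\end{equation}
The relation \eqref{R3} is the case where $w=\cdots st$ is the alternating product with
$m-1$ factors.

By (B) we have two non-split exact sequences
\[
0\to\Delta\to\theta_r\Delta\to\Delta(r)\to0,\qquad
0\to\Delta(w)\to\theta_s\Delta(w)\to\Delta(ws)\to 0 .
\]
So $\theta_r\Delta$ is the cone of a non-zero morphism $\Delta(r)[-1]\to\Delta$, and
$\theta_s\Delta(w)$ is the cone of a non-zero morphism $\Delta(ws)[-1]\to\Delta(w)$.
Since $\theta_r\Delta$ is projective, $\Ext^1(\Delta(r),\Delta)$ is a quotient of
$\End_\g(\Delta)=\mC$. It is therefore one-dimensional.

By \eqref{verma}, the triangulated equivalence $\bC_w$ sends $\Delta$ to $\Delta(w)$
and $\Delta(r)$ to $\Delta(rw)=\Delta(ws)$. Hence the space of morphisms
$\Delta(ws)[-1]\to\Delta(w)$ is one-dimensional, and $\bC_w\theta_r\Delta$ is the cone
of one of its non-zero elements. Morphisms which differ by a non-zero scalar have
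isomorphic cones, so
\[
\bC_w\theta_r\Delta\cong\theta_s\Delta(w)\cong\theta_s\bC_w\Delta .
\]
Theorem~\ref{test} with $X=\theta_s\bC_w$, $A=\bC_w$ and $F=\theta_r$ gives
\eqref{mixed}.

\medskip
\emph{The relation \eqref{R4}.} We have
$\theta_s\bC_s\Delta\cong\theta_s\Delta(s)\cong\theta_s\Delta$, so
$\theta_s\bC_s\simeq\theta_s$ by Theorem~\ref{test}. On $\Db$ the functor $\theta_s$ is
self-adjoint, and the right adjoint of $\bC_s$ is its inverse $\bK_s$. Taking right
adjoints, we get $\bK_s\theta_s\cong\theta_s$ as endofunctors of $\Db$. Applying $\bC_s$
gives $\theta_s\Delta\cong\bC_s\theta_s\Delta$. By Theorem~\ref{test} again,
$\bC_s\theta_s\simeq\theta_s\simeq\theta_s\bC_s$.

\medskip
\emph{The relation \eqref{R5}.} Let $m_{st}=2$. By \eqref{ses}, each of the projective
modules $\theta_s\theta_t\Delta$ and $\theta_t\theta_s\Delta$ has a Verma flag with
subquotients $\Delta$, $\Delta(s)$, $\Delta(t)$ and $\Delta(st)$. They are isomorphic by
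(A), and Theorem~\ref{test} gives $\theta_s\theta_t\simeq\theta_t\theta_s$.

\medskip
All relations are verified, and Theorem~\ref{action} is proved.\qed

\begin{remark}
In \cite{MS2} and \cite{CM} the mixed relations are stated for the underived functors.
This form follows too. If $X,Y\in\Kb$ are concentrated in non-positive degrees, then
exactness of their terms gives
\[
H^0(XY)=\operatorname{coker}\bigl(X^{-1}Y^0\oplus X^0Y^{-1}\to X^0Y^0\bigr)
\cong H^0(X)\,H^0(Y).
\]
Since $H^0(\bC_s)=\CC_s$, applying $H^0$ to the homotopy equivalences above shows that
$\CC_s$ and $\theta_s$ satisfy \eqref{R2}--\eqref{R5}, up to isomorphism, as endofunctors
of $\cO_0$.
\erem
\end{remark}

\end{document}
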